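\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\Mo}{\mathit{Mo}}
\newcommand{\DG}{\mathit{DG}}
\newcommand{\Tri}{\mathit{Tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sfi}{\mathsf{i}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

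\begin{document}

\title[HMS of toric orbifolds via Morse homotopy]
{Homological mirror symmetry of projective toric orbifolds via Morse homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futaki and Kajiura proposed a category $\Mo(P)$ of weighted Morse homotopy on the moment polytope $P$ as a mirror of a toric manifold $X$. Their version of homological mirror symmetry has been verified for some families of examples, by computing with strongly exceptional collections. We prove it for all projective toric manifolds and orbifolds. We construct the $A_\infty$-structure, with all higher products, by averaging counts of slightly perturbed gradient trees, and we give an explicit $A_\infty$-equivalence to the DG category of line bundles on $X$. For suitably ordered generic Lagrangians the perturbation can be removed, and the unperturbed gradient trees already determine $D^b(coh(X))$.
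\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove homological mirror symmetry via Morse homotopy for an arbitrary projective toric manifold or orbifold $X$. This version of mirror symmetry was formulated by Futaki and Kajiura \cite{FK}. The Strominger--Yau--Zaslow construction \cite{SYZ}, applied to the complement of the toric divisors, gives a torus fibration $M\to B$ over the interior of the moment polytope $P$. Hermitian line bundles on $X$ become Lagrangian sections. These are the objects of a category $\Mo(P)$, modeled on \cite{FO,KS}, whose products count gradient trees in $P$ weighted by symplectic areas. For $\C P^n$ and $\C P^m\times\C P^n$, Futaki and Kajiura found a collection $\cE$ of objects such that
\begin{equation}\label{hms}
 \Tri(\Mo_\cE(P))\simeq D^b(coh(X)),
\end{equation}
where $\Tri$ denotes the triangulated category of twisted complexes. The same has since been shown for $\mathbb{F}_1$ \cite{FK2}, for toric Fano surfaces and Hirzebruch surfaces by Nakanishi \cite{Na1,Na2}, and for weighted projective spaces by Nishida \cite{Ni}. Nakanishi and Suen \cite{NS} treat multi-sections for $\C P^2$.

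Each of these proofs is an explicit computation for a full strongly exceptional collection. With line bundles, this method cannot reach all $X$: some toric Fano manifolds have no full exceptional collection of line bundles \cite{Ef}. Moreover, the $A_\infty$-structure on the whole of $\Mo(P)$, and its expected equivalence with the DG category $\DG(X)$ of line bundles, were left open in \cite[subsections 4.5 and 5.2]{FK} even for $\C P^n$.

We work with any $X$, any torus invariant K\"ahler metric, and any collection $\cE$ of Lagrangian sections satisfying a Morse--Smale condition for pairs. Such a collection can be chosen to contain a mirror of every line bundle. The morphisms and the weights are those of \cite{FK}. Since gradient trees need not be transverse, we let them make small jumps at their vertices and average the counts over the jumps. We show that this defines an $A_\infty$-category and construct an $A_\infty$-equivalence
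\[
 \Mo_\cE(P)\overset{\sim}{\longrightarrow}\DG_\cE(X)
\]
(Theorem \ref{thm:main}). This gives \eqref{hms} for every $X$. We then show that, for suitably ordered generic collections, the directed category can be defined by unperturbed gradient trees (Theorem \ref{thm:directed}). With these unperturbed counts, \eqref{hms} holds for every full exceptional collection of line bundles, strong or not, and it holds for every $X$ after a localization. We do not construct a Fukaya category of $\bar M$. Nor do we treat clean intersections of distinct objects, which we avoid by the choice of Hermitian metrics.

Other versions of toric mirror symmetry are already known in general \cite{Ab1,FLTZ,Ku}. The closest is Abouzaid's \cite{Ab1}, which passes through a Morse $A_\infty$ pre-category on a polytope and uses Lagrangians with boundary on a level set of the Landau--Ginzburg potential. In our setting the metric diverges along $\partial P$, the gradient flows may be tangent to faces, and both generators and gradient trees may lie in $\partial P$. Most of our work goes into this boundary behavior. The idea of smoothing the Harvey--Lawson operators \cite{HL} and applying homological perturbation theory is due to Kontsevich and Soibelman \cite{KS}, and was used on manifolds with corners by Nadler and Zaslow \cite{NZ}. Perturbations of gradient trees near their vertices appear in \cite{Ab2}; see also \cite{AL}.

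In section \ref{sec:toric} we recall the torus fibrations and describe the metric along $\partial P$. Section \ref{sec:lag} concerns Lagrangian sections and their gradient flows. In section \ref{sec:setup} we give a de Rham model of $\DG_\cE(X)$ and define $\Mo_\cE(P)$. The main results are stated and proved in section \ref{sec:hms}, which ends with the case of $\C P^n$.

\section{Toric orbifolds and torus fibrations}\label{sec:toric}

\subsection{The dual torus fibrations}

Let
\[
 P=\{x\in\R^n\mid \ell_\rho(x):=\langle x,u_\rho\rangle+\lambda_\rho\ge0,\ \rho=1,\dots,m\}
\]
be a compact simple polytope of dimension $n$ with facets $F_\rho=P\cap\{\ell_\rho=0\}$. The vectors $u_\rho\in\Z^n$ need not be primitive. We write $F^\circ$ for the relative interior of a face $F$, and $B:=P^\circ$.

These data define a projective toric orbifold $X$ \cite{LT,BCS}, which we regard as a stack when we speak of coherent sheaves. Every projective toric manifold arises in this way. The orbifold $X$ is covered by charts $\C^n/(\text{finite group})$, in which the toric divisors $D_\rho$ are coordinate hyperplanes and the compact torus $T^n$ acts by rotations. The complement of the toric divisors is $\check M=(\C^\times)^n$, with coordinates $e^{x_i+\sqrt{-1}y_i}$. The character $\chi^I$, $I\in\Z^n$, has order $\langle I,u_\rho\rangle$ along $D_\rho$.

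Fix a $T^n$-invariant K\"ahler metric with moment map $\check\pi:X\to P$. This map is smooth, identifies $X/T^n$ with $P$, and satisfies $\check\pi^{-1}(F_\rho)=D_\rho$. By Guillemin \cite{Gu} and Abreu \cite{Abr}, the coordinates $\check x=(x_1,\dots,x_n)$ and the moment coordinates $x=(x^1,\dots,x^n)$ are related by $x_i=\partial\phi/\partial x^i$, where
\begin{equation}\label{abreu}
 \phi-\frac12\sum_\rho\ell_\rho\log\ell_\rho\in C^\infty(P).
\end{equation}
The Hessian $g=(g_{ij})$ of $\phi$ is a metric on $B$, and $\det(g_{ij})\prod_\rho\ell_\rho$ is smooth and positive on $P$. The dual fibration is $M=TB/2\pi\Z^n\to B$, with symplectic form $\sum g_{ij}dx^i\wedge dy^j$. Gradients are taken with respect to $g$, so that $\grad f=\sum_i(\partial f/\partial x_i)\,\partial/\partial x^i$.

\subsection{The metric along the boundary}

The divergence of $g$ disappears on the real moment-angle manifold (cf.\ \cite{DJ})
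\[
 Z:=\{(x,t)\in\R^n\times\R^m\mid t_\rho^2=\ell_\rho(x)\text{ for all }\rho\}.
\]
The group $\Gamma=\{\pm1\}^m$ acts on $Z$ by changing the signs of the $t_\rho$, with quotient $P$. We pull back functions and forms from $P$ to $Z$ without changing notation. We also identify $P$ with the chamber where all $t_\rho\ge0$.

\begin{lem}\label{lem:metric}
The space $Z$ is a closed orientable manifold, and $g$ extends to a smooth $\Gamma$-invariant Riemannian metric on it. For $h\in C^\infty(P)$, the vector fields $\grad h$ and $\grad\log\ell_\tau$ extend smoothly to $P$, and
\[
 (\grad h)(\ell_\rho)=0,\qquad(\grad\log\ell_\tau)(\ell_\rho)=2\delta_{\rho\tau}
 \qquad\text{on }F_\rho .
\]
\end{lem}

\begin{proof}
Since $P$ is simple, the defining equations of $Z$ have independent differentials. By \eqref{abreu}, $g$ is the sum of $2\sum dt_\rho^2$ and a smooth tensor on $P$. Near a point where exactly $t_1,\dots,t_r$ vanish, complete $\ell_1,\dots,\ell_r$ to affine coordinates $(\ell_1,\dots,\ell_r,x')$. Then $(t_1,\dots,t_r,x')$ are coordinates on $Z$. In them the determinant of $g$ is a positive constant times $\ell_1\cdots\ell_r\det(g_{ij})$, which does not vanish. This proves the first assertion.

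For $h,h'\in C^\infty(P)$, the function $g^{-1}(dh,dh')$ is smooth and $\Gamma$-invariant on $Z$. It is therefore smooth on $P$, by Whitney's theorem on even functions. Since $d\ell_\tau=2t_\tau dt_\tau$, the function $g^{-1}(dh,d\ell_\tau)$ vanishes on $F_\tau$ and is divisible by $\ell_\tau$. This gives everything except the case $\tau=\rho$. In that case $(\grad\log\ell_\rho)(\ell_\rho)=4g^{-1}(dt_\rho,dt_\rho)$. Along the wall $\{t_\rho=0\}$, the vector $\partial/\partial t_\rho$ is normal and has squared length $2$, so the value is $2$.
\end{proof}

\section{Lagrangian sections and holomorphic line bundles}\label{sec:lag}

\subsection{Hermitian line bundles and the corresponding Lagrangians}

An \emph{object} $a$ consists of a line bundle $V_a=\cO(\sum k_{a,\rho}D_\rho)$ and a function
\[
 f_a=-\frac12\sum_\rho k_{a,\rho}\log\ell_\rho+h_a,\qquad h_a\in C^\infty(P,\R).
\]
The function $e^{-f_a}$ is the norm of the canonical meromorphic section of $V_a$ for an invariant Hermitian metric. The mirror of $V_a$ is the Lagrangian section $L_a=\{y=2\pi\grad f_a\}$; see \cite{Ch} and \cite[section 3]{FK}, where the potentials are $2\pi$ times ours. By Lemma \ref{lem:metric}, $L_a$ extends smoothly over $P$. Distinct objects may have the same line bundle.

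A \emph{label} is a triple $\theta=(a,b,I)$ of two objects and $I\in\Z^n$. We add labels by $(a,b,I)+(b,c,J)=(a,c,I+J)$, and we call $(a,a,0)$ \emph{trivial}. Let $s_\theta$ be $\chi^I$, regarded as a meromorphic section of $\Hom(V_a,V_b)$. Its order along $D_\rho$ is
\[
 k_{\theta,\rho}:=k_{b,\rho}-k_{a,\rho}+\langle I,u_\rho\rangle .
\]
We set
\begin{gather*}
 f_\theta:=-\log|s_\theta|=f_b-f_a-\langle I,\check x\rangle
 =-\frac12\sum_\rho k_{\theta,\rho}\log\ell_\rho+h_\theta,\\
 v_\theta:=\grad f_\theta=\grad f_b-\grad f_a-I .
\end{gather*}
Here $h_\theta\in C^\infty(P)$ by \eqref{abreu}. The quantities $k_{\theta,\rho}$, $f_\theta$ and $v_\theta$ are additive in $\theta$. As $I$ varies, the zeros of $v_\theta$ are the projections to $P$ of the points of $L_a\cap L_b$. Lemma \ref{lem:metric} gives
\begin{equation}\label{normal}
 v_\theta(\ell_\rho)=-k_{\theta,\rho}+c_{ab,\rho}\,\ell_\rho ,
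\end{equation}
where $c_{ab,\rho}\in C^\infty(P)$ does not depend on $I$.

\subsection{Gradient flows on $P$}\label{ssec:flow}

Fix a nontrivial label $\theta$, and write $v,k_\rho,c_\rho$ for short. We call $F_\rho$ \emph{inward}, \emph{tangent} or \emph{outward} according as $k_\rho<0$, $k_\rho=0$ or $k_\rho>0$. Let $\partial^-_\theta$ be the union of the inward facets. We say that $\theta$ is tangent to a face $F$ if all facets containing $F$ are tangent. In that case $v|_{F^\circ}$ is the gradient of $f_\theta|_{F^\circ}$ for the metric induced from $Z$.

Using a partition of unity, extend $v$ to a neighborhood of $P$ so that $v(\ell_\rho)=-k_\rho$ on each hyperplane $\{\ell_\rho=0\}$. Let $\varphi_t=\varphi^\theta_t$ be its flow. Choose $\eta\in(0,1/4]$ such that $|c_\rho\ell_\rho|\le1/2$ on $P\cap\{\ell_\rho\le\eta\}$ for all $\rho$. For $k_\rho\ne0$, we call $P\cap\{\ell_\rho<\eta\}$ an inward or outward \emph{collar}. A backward orbit can leave $P$ only through $\partial^-_\theta$. If it starts in an inward collar, it stays in that collar and leaves $P$ in time less than $1$. The same holds for forward orbits and outward collars.

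Outside the collars, $f_\theta$ is continuous and strictly increasing along nonconstant trajectories. Hence, if $v$ has finitely many zeros, the usual compactness holds: every sequence of trajectories in $P$ has a subsequence converging to a broken trajectory.

Let $p\in F^\circ$ be a zero of $v$. Then $\theta$ is tangent to $F$, so $f_\theta$ is smooth near $p$ in $Z$ and has a critical point there. The eigenvalues of the linearization of $v$ at $p$ are those along $F$, together with $c_\rho(p)$ for $F_\rho\ni p$. On $Z$ the latter become $c_\rho(p)/2$, with eigenvectors $\partial/\partial t_\rho$. Thus nondegeneracy means the same on $P$ and on $Z$, and so does the number $|p|$ of negative eigenvalues. For nondegenerate $p$ we put
\[
 U_p:=\{x\in P\mid\lim_{t\to\infty}\varphi_{-t}(x)=p\},\qquad
 S_p:=\{x\in P\setminus\partial_\theta^-\mid\lim_{t\to\infty}\varphi_t(x)=p\}.
\]

We call $p$ a \emph{generator} if $c_\rho(p)>0$ for all $F_\rho\ni p$. This is the condition of \cite[subsection 4.5]{FK}, which asks that a neighborhood of $p$ in its stable manifold lie in $P$. Indeed, that manifold crosses $\{\ell_\rho=0\}$ if $c_\rho(p)<0$, and it lies locally in $F$ if all these $c_\rho(p)$ are positive.

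For a generator $p\in F^\circ$, the set $S_p$ is a manifold of dimension $|p|$ without boundary, contained in $F^\circ$. Also $U_p=\widetilde U_p\cap P$, where $\widetilde U_p$ is the unstable manifold of the extended field. The manifold $\widetilde U_p$ is transverse to every face to which $\theta$ is tangent, because this holds at $p$ and is preserved by the flow. We orient each $S_p$, and this co-orients $U_p$.

A collection $\cE$ of objects is \emph{admissible} if the following hold for all labels $\theta=(a,b,I)$ with $a\ne b$ in $\cE$.
\begin{itemize}
\item[(A1)] The zeros of $v_\theta$ in $P$ are nondegenerate.
\item[(A2)] If $\theta$ is tangent to $F$, then $U_p\cap F^\circ$ and $S_q\cap F^\circ$ are transverse in $F^\circ$ for all zeros $p,q$.
\item[(A3)] No trajectory in a facet $F_\rho$ runs from a zero $p$ with $c_\rho(p)<0$ to a zero $q$ with $c_\rho(q)>0$.
\end{itemize}
Condition (A3) excludes the boundary-obstructed trajectories of Kronheimer and Mrowka \cite[section 2]{KM}. The fields with labels $(a,a,I)$, $I\neq 0$, have no zeros. We shall see in Proposition \ref{prop:generic} that every sequence of line bundles underlies an admissible collection.

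\begin{lem}\label{lem:MS}
Let $\cE$ be admissible and $\theta$ nontrivial. On the complement in $Z$ of the walls $\{t_\rho=0\}$ with $k_\rho\ne0$, the stable and unstable manifolds of $\grad f_\theta$ are transverse. In particular, $|p|<|q|$ whenever a nonconstant trajectory runs from $p$ to $q$.
\end{lem}

\begin{proof}
Up to $\Gamma$, a trajectory from $p$ to $q$ lies in some $F^\circ$. The reflections fixing $F$ split $TZ$ along it into $TF$ and the lines $\R\,\partial/\partial t_\rho$, $F_\rho\supset F$. They split the tangent spaces of the two invariant manifolds in the same way. The summand $TF$ is spanned by (A2). The line $\R\,\partial/\partial t_\rho$ is tangent to the unstable manifold if $c_\rho(p)>0$, and to the stable manifold if $c_\rho(q)<0$. One of these holds by (A3).
\end{proof}

\section{Set-up for homological mirror symmetry}\label{sec:setup}

\subsection{DG categories associated to $X$ and $P$}

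The DG category $\DG_\cE(X)$ of \cite{FK} has objects $V_a$, $a\in\cE$, and morphism spaces $\Omega^{0,*}(X,\Hom(V_a,V_b))$. Its differential is $2\bar\partial$, and its composition is the wedge product.

Let $\Omega_\theta$ be the de Rham complex of smooth complex valued forms on $P$ that vanish near $\partial^-_\theta$. Here $\partial_\theta^-=\emptyset$ for trivial $\theta$. Since $\partial^-_{\theta+\theta'}\subset\partial^-_\theta\cup\partial^-_{\theta'}$, the wedge product maps $\Omega_\theta\otimes\Omega_{\theta'}$ to $\Omega_{\theta+\theta'}$. We obtain a DG category $\cF_\cE$ with
\[
 \cF_\cE(a,b):=\bigoplus_{I\in\Z^n}\Omega_{(a,b,I)} .
\]

We write $A_\infty$-structures with the Koszul sign rule for degrees shifted by one. A DG category is then an $A_\infty$-category with operations $d$ and $b_2(\alpha,\alpha')=(-1)^{|\alpha|}\alpha\wedge\alpha'$.

\subsection{Equivalence between $\cF_\cE$ and $\DG_\cE(X)$}

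The following is a multiplicative de Rham version of Demazure's description \cite{De} of the cohomology of toric line bundles.

\begin{prop}\label{prop:dolbeault}
The maps $\mathfrak f(\alpha):=2^r s_\theta\,(\check\pi^*\alpha)^{0,r}$, $\alpha\in\Omega^r_\theta$, define a DG functor $\mathfrak f:\cF_\cE\to\DG_\cE(X)$ which is a quasi-isomorphism on all morphism spaces.
\end{prop}

\begin{proof}
The form $\mathfrak f(\alpha)$ is smooth, because $\check\pi^*\alpha$ vanishes near the poles of $s_\theta$. Taking the $(0,*)$-part is multiplicative and turns $d$ into $\bar\partial$. Since $s_\theta s_{\theta'}=s_{\theta+\theta'}$, it follows that $\mathfrak f$ is a DG functor.

The torus $T^n$ acts on the Dolbeault complex, with $s_{(a,b,I)}$ of weight $I$. The projections to the weight spaces commute with $\bar\partial$. The cohomology is finite dimensional, so it is the direct sum of its weight spaces. It thus suffices to compare $\Omega_\theta$ with the part of weight $I$.

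Both complexes are the global sections of complexes of fine sheaves on $P$, so we may compare stalks at a point $x\in P$. The orbit $\check\pi^{-1}(x)$ has a basis of invariant neighborhoods which are, in a chart, products of discs and annuli. On these, Dolbeault cohomology vanishes in positive degrees. A holomorphic section of weight $I$ is a constant multiple of $s_\theta$. Hence the cohomology of the stalk is $\C s_\theta$ if $x\notin\partial^-_\theta$, and zero otherwise. On the de Rham side, the stalk has cohomology $\C\cdot1$ in the first case by the Poincar\'e lemma, and it is zero in the second.
\end{proof}

\subsection{The category $\Mo_\cE(P)$ of weighted Morse homotopy}\label{ssec:Mo}

Let $\cE$ be admissible.

\medskip\noindent
{\bf Morphisms}\quad
For nontrivial $\theta$, let $C_\theta$ be the graded vector space spanned by the generators $p$ of $v_\theta$, in degrees $|p|$. For trivial $\theta$, the space $C_\theta$ is spanned by $P$ itself in degree zero, as in \cite{FK}. In this case we keep $f_\theta=0$, but we replace $v_\theta=0$ by the radial field $x-x_0$ for a fixed $x_0\in B$. We identify the generator $P$ with the zero $x_0$, so that $S_P=\{x_0\}$ and $U_P=P$. We set
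\[
 \Mo_\cE(P)(L_a,L_b):=\bigoplus_{I\in\Z^n}C_{(a,b,I)} .
\]
This space is finite dimensional, since $\grad(f_b-f_a)$ is bounded on $P$.

\medskip\noindent
{\bf Gradient trees with jumps}\quad
Fix a probability measure $\mu$ with smooth density and compact support in $B$. Fix also a smooth function $\beta:[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For each label choose a small number $\ve_\theta>0$. For $w\in\operatorname{supp}\mu$ put
\[
 \psi_{\theta,w}(x):=x+\ve_\theta(w-x),\qquad
 \Psi_{\theta,w}(t,x):=\varphi^\theta_{-t}\bigl(x+\ve_\theta\beta(t)(w-x)\bigr).
\]
The second map is defined on the open subset of $[0,\infty)\times P$ where the backward orbit has not reached $\partial^-_\theta$. The first maps $P$ into a compact subset $K_\theta\subset B$ independent of $w$.

Let $l\ge2$. Let $p_1,\dots,p_l$ be generators with composable labels $\theta_1,\dots,\theta_l$, and let $q$ be a generator with label $\theta=\sum\theta_i$ such that
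\begin{equation}\label{degree}
 |q|=|p_1|+\dots+|p_l|+2-l .
\end{equation}
Let $T$ be a rooted trivalent planar tree with $l$ leaves, drawn with the root at the bottom. The label $\theta(e)$ of an edge $e$ is the sum of the labels of the leaves above it. Choose points $w=(w_e,w_i)$ in $\operatorname{supp}\mu$, one for each inner edge and one for each leaf.

Given lengths $t_e>0$ for the $l-2$ inner edges and a point $x\in S_q$, place the lowest vertex at $x$. If the lower end of an inner edge $e$ is at $x'$, place its upper end at $\Psi_{\theta(e),w_e}(t_e,x')$. Let $z_i\in P$ be the position of the vertex on the $i$-th leaf. On an open subset of $(0,\infty)^{l-2}\times S_q$, this defines a smooth map
\[
 \ev_{T,w}:=\bigl(\psi_{\theta_1,w_1}(z_1),\dots,\psi_{\theta_l,w_l}(z_l)\bigr)
\]
to $P^l$. We set
\[
 \GT_{T,w}(p_1,\dots,p_l;q):=\ev_{T,w}^{-1}(U_{p_1}\times\dots\times U_{p_l}).
\]
When all the $\ve$'s are zero, its elements are ordinary gradient trees of shape $T$.

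\medskip\noindent
{\bf Signs and weights}\quad
Order the inner edges so that each edge follows those above it and each left branch precedes the corresponding right branch. At a vertex $u$, let $l'_u$ and $l''_u$ be the numbers of leaves in the left and right branches. Let $d_u$ be $1-l'_u$ plus the sum of the $|p_i|$ in the left branch. We orient $(0,\infty)^{l-2}\times S_q$ by $(-1)^{\sum_u d_ul''_u}$ times the product orientation. Transverse points of $\GT_{T,w}$ then have intersection signs, and $\#$ denotes the signed count.

The weight is $e^{-A}$, where
\[
 A(p_1,\dots,p_l;q):=f_\theta(q)-\sum_i f_{\theta_i}(p_i).
\]
For an ordinary gradient tree without trivial labels, the additivity of $f_\theta$ gives $A=\sum_e\int_e df_{\theta(e)}$, summed over all edges. This is the symplectic area of the associated disc, in the normalization of \cite{FK}.

\medskip\noindent
{\bf The products}\quad
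For $l\ge2$ we put
\begin{equation}\label{mean}
 N(p_1,\dots,p_l;q):=\sum_T\int\#\GT_{T,w}(p_1,\dots,p_l;q)\,d\mu(w),
\end{equation}
where $d\mu(w)$ is the product measure. For $l=1$ and $|q|=|p|+1$, let $N(p;q)$ be the signed number of trajectories from $p$ to $q$. This is the intersection number with $U_p$ of the boundary of a small disc around $q$ in $S_q$. For all $l\ge1$ we define
\begin{equation}\label{ml}
 m_l(p_1,\dots,p_l):=\sum_q N(p_1,\dots,p_l;q)\,e^{-A(p_1,\dots,p_l;q)}\,q ,
\end{equation}
where $q$ runs over the generators with label $\theta$ satisfying \eqref{degree}.

\section{Homological mirror symmetry of toric orbifolds}\label{sec:hms}

In subsection \ref{ssec:main} we compare $\Mo_\cE(P)$ with $\DG_\cE(X)$. The jumps are removed in subsection \ref{ssec:directed}, and $\C P^n$ is discussed in subsection \ref{ssec:cpn}.

\subsection{The $A_\infty$-equivalence}\label{ssec:main}

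\begin{thm}\label{thm:main}
Let $X$ be a projective toric orbifold with an invariant K\"ahler metric, and let $\cE$ be an admissible collection, finite or infinite. Suppose that each $\ve_\theta$ is smaller than a certain positive constant depending on $\theta$.
\begin{enumerate}
\item The sets $\GT_{T,w}$ are finite and transverse for almost all $w$, and the integrals \eqref{mean} converge absolutely.
\item The products \eqref{ml} make $\Mo_\cE(P)$ an $A_\infty$-category, in which $P$ is the identity for $m_2$.
\item There is an $A_\infty$-equivalence $\iota:\Mo_\cE(P)\to\DG_\cE(X)$ sending $L_a$ to $V_a$.
\end{enumerate}
\end{thm}

In particular, up to $A_\infty$-equivalence, $\Mo_\cE(P)$ depends only on the line bundles $V_a$. It is cohomologically unital, which suffices for the construction $\Tri$ \cite{Se}. We do not claim that $P$ is a strict unit.

The category $\Tri(\DG_\cE(X))$ is the triangulated subcategory of $D^b(coh(X))$ generated by the $V_a$. Every coherent sheaf on $X$ has a finite resolution by direct sums of line bundles $\cO(\sum k_\rho D_\rho)$ \cite[section 4]{BH}. Also, $D^b(coh(X))$ has a full exceptional collection of sheaves \cite{Ka}. So finitely many line bundles generate it, and Proposition \ref{prop:generic} below gives the following.

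\begin{cor}\label{cor:whole}
Every $X$ has an admissible collection $\cE$ containing a mirror of each line bundle. For such a collection, $\Mo_\cE(P)$ is $A_\infty$-equivalent to the whole category $\DG(X)$. \qed
\end{cor}

\begin{cor}\label{cor:hms}
Every $X$ has a finite admissible collection $\cE$ such that
\[
 \Tri(\Mo_\cE(P))\simeq D^b(coh(X)).
\]
The same equivalence holds for any admissible collection whose line bundles generate $D^b(coh(X))$. \qed
\end{cor}

The remainder of this subsection is the proof of Theorem \ref{thm:main}. For a co-oriented submanifold $U$ of locally finite volume, let $\delta_U$ be the dual current. It is a generalized form whose integral over a transverse oriented submanifold is the intersection number with $U$. We use the following known result.

\begin{thm}[Harvey--Lawson, Minervini]\label{thm:HL}
Let $\varphi_t$ be a Morse--Smale gradient flow on a closed oriented Riemannian manifold. Then the stable manifolds $S_p$, the unstable manifolds $U_p$, and the graph $\{(\varphi_t(x),x)\mid t>0\}$ have finite volume. For each smooth form $\alpha$,
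\begin{equation}\label{HL1}
 \lim_{t\to\infty}\varphi_{-t}^*\alpha=\sum_p\Bigl(\int_{S_p}\alpha\Bigr)\delta_{U_p}
\end{equation}
as currents. Moreover,
\begin{equation}\label{HL2}
 d\delta_{U_p}=\sum_qN(p;q)\,\delta_{U_q},\qquad
 \int_{S_q}d\alpha=\sum_pN(p;q)\int_{S_p}\alpha .
\end{equation}
\end{thm}

This is proved in \cite[sections 3 and 4]{HL} for metrics that are standard near the critical points. That restriction was removed in \cite{Mi}; see also \cite{CP}.

We first carry this theorem over to $P$. For $\alpha\in\Omega_\theta$, extend the pull-back of $\alpha$ under $(t,x)\mapsto\varphi_{-t}(x)$ by zero to all of $[0,\infty)\times P$. The extension is smooth, since backward orbits leave $P$ transversally through $\partial^-_\theta$, near which $\alpha$ vanishes. Norms and volumes on $P$ are Euclidean.

\begin{lem}\label{lem:limit}
Let $\alpha\in\Omega_\theta$, and let $K\subset B$ be compact. Then
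\[
 \int_0^\infty\!\!\int_K|\varphi_{-t}^*(v_\theta\ip\alpha)|\,dx\,dt<\infty .
\]
For each generator $p$, the set $U_p\cap K$ has finite volume, and $S_p$ has finite volume outside any neighborhood of $\partial^-_\theta$. Formulas \eqref{HL1} and \eqref{HL2} hold for currents on $B$, with $p$ and $q$ ranging over generators only.
\end{lem}

\begin{proof}
For trivial $\theta$ we have $\varphi_{-t}(x)=x_0+e^{-t}(x-x_0)$, and the claims are clear. Let $\theta$ be nontrivial. Decrease $\eta$ so that $\alpha$ vanishes on the inward collars and $K$ misses all collars. We lift the collars to $Z$, and we let $W\subset Z$ be the complement of their union.

Choose a smooth function $\Lambda$ on $[0,\infty)$ with $\Lambda(s)=\log s$ for $s\ge\eta/2$ and $0\le s\Lambda'(s)\le1$. Then
\[
 \hat f:=-\frac12\sum_\tau k_\tau\Lambda(\ell_\tau)+h_\theta
\]
is smooth on $Z$ and equals $f_\theta$ near $W$. We have $\grad\Lambda(\ell_\tau)=\ell_\tau\Lambda'(\ell_\tau)\grad\log\ell_\tau$. So Lemma \ref{lem:metric} gives
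\[
 (\grad\hat f)(\ell_\rho)=-k_\rho+O(\eta)\qquad\text{on }\{\ell_\rho=\eta\},
\]
with a constant independent of $\eta$. For small $\eta$, each inward collar is therefore invariant under the backward flow of $\hat f$, and each outward collar under the forward flow.

It follows that a trajectory joining two critical points either lies in $W$ or has an end in a collar. Those in $W$ are transverse by Lemma \ref{lem:MS}. By the usual genericity argument, a small perturbation of $\hat f$ and of the metric, compactly supported in the collars, makes the flow Morse--Smale on $Z$. It need not be $\Gamma$-invariant. The invariance properties of the collars persist. We apply Theorem \ref{thm:HL} to the resulting flow $\hat\varphi_t$, with invariant manifolds $\hat S_p$ and $\hat U_p$.

A backward orbit starting in $K$ stays in $W$ until it enters an inward collar, where $\alpha=0$. Hence $\hat\varphi_{-t}^*\alpha=\varphi_{-t}^*\alpha$ on $K$ for all $t\ge0$, and likewise for $v_\theta\ip\alpha$. For a generator $p\in P$, we have $\hat U_p\cap K=U_p\cap K$, and $\hat S_p$ agrees with $S_p$ outside the inward collars. This gives the finiteness statements.

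The other critical points $p$ of $\hat f$ are of four kinds.
\begin{itemize}
\item[(i)] If $p$ is in an inward collar, so is $\hat S_p$, and $\int_{\hat S_p}\alpha=0$. No trajectory runs from $W$ to $p$.
\item[(ii)] If $p$ is in an outward collar, so is $\hat U_p$, and $\hat U_p\cap K=\emptyset$. No trajectory runs from $p$ to $W$.
\item[(iii)] Let $p\in W\setminus P$. Trajectories in $W$ do not cross walls, so $\hat U_p\cap K=\emptyset$. No trajectory runs from $p$ to a generator $q\in P$, because $\hat S_q\cap W\subset P$.
\item[(iv)] Let $p\in W\cap P$ with $c_\rho(p)<0$ for some $F_\rho\ni p$. Then $\hat U_p\cap W$ lies in $\{t_\rho=0\}$ and misses $K$. The reflection in $t_\rho$ preserves $\hat S_p\cap W$ and $\alpha$, and it reverses the orientation of $\hat S_p\cap W$. So $\int_{\hat S_p}\alpha=0$.
\end{itemize}
None of these points contributes to \eqref{HL1} on the interior of $K$, or to \eqref{HL2} for a generator in $P$. As $K$ is arbitrary, the lemma follows.
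\end{proof}

\begin{rem}
Case (iv) explains the boundary condition of \cite{FK}. The generators are the orientable critical points of the orbifold $Z/\Gamma$, in the sense of Cho and Hong \cite{CH}.
\end{rem}

Next we smooth the currents. Put $R_\theta:=\int\psi_{\theta,w}^*\,d\mu(w)$. Write $\ve=\ve_\theta$, and denote the density of $\mu$ by the same letter. On the coefficients of an $r$-form we have
\begin{equation}\label{kernel}
 (R_\theta\alpha)(x)=(1-\ve)^r\ve^{-n}\int\mu\Bigl(\frac{y-(1-\ve)x}{\ve}\Bigr)\alpha(y)\,dy .
\end{equation}
The kernel is smooth and is supported in $y\in K_\theta$. So $R_\theta$ commutes with $d$ and maps currents on $B$ to forms that are smooth on all of $P$. It sends convergent sequences to smoothly convergent ones.

We take $\ve_\theta$ so small that $\ve_\theta\max_P\ell_\rho<\eta/2$ for all $\rho$, with $\eta$ as in subsection \ref{ssec:flow}. Then jumps starting near $\partial^-_\theta$ end in an inward collar. Since $U_p$ misses these collars, $R_\theta\delta_{U_p}\in\Omega_\theta$.

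\begin{lem}\label{lem:average}
Let $Y$ be an oriented manifold of dimension $\sum|p_i|$, and let $(z_1,\dots,z_l):Y\to P^l$ be smooth. For almost all $(w_1,\dots,w_l)$, the map $(\psi_{\theta_i,w_i}\circ z_i)_i$ is transverse to $\prod U_{p_i}$. The mean number of intersection points is at most
\[
 C\sum_{|J_i|=|p_i|}\int_Y\bigl|z_1^*(\kappa_1dx^{J_1})\wedge\dots\wedge z_l^*(\kappa_ldx^{J_l})\bigr| ,
\]
where the constant $C$ and the functions $\kappa_i\in\Omega^0_{\theta_i}$ do not depend on $Y$ or the $z_i$. If this bound is finite, the mean signed number is
\[
 \int_Yz_1^*(R_{\theta_1}\delta_{U_{p_1}})\wedge\dots\wedge z_l^*(R_{\theta_l}\delta_{U_{p_l}}).
\]
\end{lem}

\begin{proof}
The intersection points form the fiber over $(w_i)$ of the map
\[
 Y\times\prod_i(U_{p_i}\cap B)\to(\R^n)^l,\qquad
 (\zeta,y_1,\dots,y_l)\mapsto\Bigl(\frac{y_i-(1-\ve_{\theta_i})z_i(\zeta)}{\ve_{\theta_i}}\Bigr)_i ,
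\]
between manifolds of equal dimension. Sard's theorem gives transversality. By the area formula, the mean number of points is the integral of the absolute value of the pull-back of the form $\prod_i\mu(w_i)dw_i$.

Each nonzero term of this pull-back contains $n-|p_i|$ differentials of $y_i$, and hence $|p_i|$ differentials of $z_i$. On its support, $y_i$ lies in $U_{p_i}\cap K_{\theta_i}$, which has finite volume, and $z_i$ avoids a fixed neighborhood of $\partial^-_{\theta_i}$. This gives the bound. The mean signed number is the integral without absolute values. Integrating first over the $U_{p_i}$ and using \eqref{kernel} gives the last formula.
\end{proof}

Define $\sfi:C_\theta\to\Omega_\theta$, $\sfp:\Omega_\theta\to C_\theta$, and an operator $\sfH$ of degree $-1$ by
\begin{gather*}
 \sfi(p):=e^{f_\theta(p)}R_\theta\delta_{U_p},\qquad
 \sfp(\alpha):=\sum_qe^{-f_\theta(q)}\Bigl(\int_{S_q}\alpha\Bigr)q,\\
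 \sfH\alpha:=\int d\mu(w)\int_0^\infty\partial_t\ip\Psi_{\theta,w}^*\alpha\;dt .
\end{gather*}

\begin{lem}\label{lem:retract}
Let $\ve_\theta$ be sufficiently small. For $\alpha\in\Omega_\theta$, the function
\begin{equation}\label{abs}
 x\mapsto\int d\mu(w)\int_0^\infty|\partial_t\ip\Psi_{\theta,w}^*\alpha|(t,x)\,dt
\end{equation}
is bounded on $P$ and vanishes near $\partial^-_\theta$, and $\sfH\alpha\in\Omega_\theta$. Moreover,
\[
 d\,\sfi=\sfi\,m_1,\qquad\sfp\,d=m_1\sfp,\qquad
 d\sfH+\sfH d=\sfi\sfp-1,\qquad\sfp\,\sfi=1 .
\]
\end{lem}

\begin{proof}
Let $x$ be close to $\partial^-_\theta$. For $t\le1$ there is no jump, and the backward orbit stays where $\alpha=0$ until it leaves $P$. For $t\ge1$ the jump ends in an inward collar, so the backward orbit has already left $P$. Hence the integrand vanishes near $\partial^-_\theta$.

The integral over $t\le2$ is smooth and bounded. For $t\ge2$ the integrand is $-\psi_{\theta,w}^*\varphi_{-t}^*(v_\theta\ip\alpha)$. By \eqref{kernel} and Lemma \ref{lem:limit}, its contribution to \eqref{abs} is bounded. Its contribution to $\sfH\alpha$ is the image under $R_\theta$ of a locally integrable form on $B$, and so is smooth.

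The first two identities follow from \eqref{HL2}. If we cut off the integral at a time $s\ge2$, Cartan's formula gives a homotopy from $1$ to $R_\theta\varphi_{-s}^*$. Letting $s\to\infty$ and using \eqref{HL1} gives the third identity.

For the last one, let $|p|=|q|$. By Lemma \ref{lem:average}, $\int_{S_q}R_\theta\delta_{U_p}$ is the mean intersection number of $\psi_{\theta,w}|_{S_q}$ with $U_p$. Consider a sequence of intersection points with $\ve_\theta\to0$. The corresponding pairs of half-trajectories subconverge to a broken trajectory from $p$ to $q$. By Lemma \ref{lem:MS}, $p=q$ and this trajectory is constant. So for small $\ve_\theta$, intersections occur only for $p=q$, and only between the local stable and unstable manifolds. Now $S_p$ and $\widetilde U_p$ meet transversally at $p$, and $\psi_{\theta,w}$ takes values in $P$. The implicit function theorem therefore gives exactly one intersection point with $U_p$, of sign $+1$, for every $w$.
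\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply homological perturbation theory \cite{KS,Ma} to $(\sfi,\sfp,\sfH)$. We recall the argument, because conditions such as $\sfH^2=0$ are not available here.

Consider the tensor coalgebra of composable strings of elements of the shifted spaces $C_\theta$. Let $\Delta$ be its reduced coproduct, and let $\mathrm{pr}$ be the projection to strings of length one. Define maps recursively on the length by
\[
 G=\sfi\,\mathrm{pr}+\sfH Q,\qquad Q=b_2(G\otimes G)\Delta,\qquad
 m'=m_1\mathrm{pr}+\sfp\,Q .
\]
Let $\hat m$ be the coderivation defined by $m'$, and put $\Theta:=dG+Q-G\hat m$. By Lemma \ref{lem:retract},
\[
 \Theta=-\sfH(dQ+Q\hat m).
\]
The Leibniz rule and associativity give
\begin{align*}
 dQ+Q\hat m&=b_2\bigl((Q-\Theta)\otimes G+G\otimes(Q-\Theta)\bigr)\Delta\\
 &=-b_2(\Theta\otimes G+G\otimes\Theta)\Delta .
\end{align*}
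By induction on the length, $\Theta=0$ and $dQ+Q\hat m=0$. Since $m_1^2=\sfp\,d^2\,\sfi=0$, we obtain $m'\hat m=\sfp(dQ+Q\hat m)=0$.

Thus $m'$ is an $A_\infty$-structure, and $G$ is an $A_\infty$-functor to $\cF_\cE$ whose linear part $\sfi$ is a quasi-isomorphism. From $\sfi(P)=1$ and $\sfp\,\sfi=1$ we get $m'_2(P,p)=p=(-1)^{|p|}m'_2(p,P)$. By Proposition \ref{prop:dolbeault}, $\iota:=\mathfrak f\circ G$ is an $A_\infty$-equivalence. It remains to prove (1) and to identify $m'$ with \eqref{ml}.

Expanding the recursion, $m'_l$ is a sum over trivalent trees $T$. In each term we put $\sfi$ on the leaves, $b_2$ at the vertices, $\sfH$ on the inner edges and $\sfp$ on the root. Suppose that the leaves carry forms $\alpha_i\in\Omega_{\theta_i}^{|p_i|}$. By the definition of $\sfH$, the integral over $S_q$ of the form at the root is
\begin{equation}\label{treeint}
 \int\prod_ed\mu(w_e)\int_{(0,\infty)^{l-2}\times S_q}z_1^*\alpha_1\wedge\dots\wedge z_l^*\alpha_l ,
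\end{equation}
where the integrand is zero wherever the $z_i$ are undefined. The orientation is the one in subsection \ref{ssec:Mo}. Indeed, at a vertex $u$ the left input has degree $d_u$, so $b_2$ contributes $(-1)^{d_u}$. Moving the $l''_u-1$ differentials $dt_e$ of the right branch past this input contributes $(-1)^{d_u(l_u''-1)}$.

We claim that \eqref{treeint} converges absolutely. For each subtree, integrate the pointwise norm of the integrand over the lengths and jumps in that subtree. This gives a function $\nu$ on $P$. We show by induction that $\nu$ is bounded and vanishes near the inward facets of the label of the subtree. At a vertex, $\nu$ is at most a constant times the product of the functions of the two branches. Along an inner edge $e$, choose $\kappa\in\Omega^0_{\theta(e)}$ equal to $1$ where the previous function is nonzero. The new function is then at most a constant times the sum of the functions \eqref{abs} for the forms $\kappa\,dx^J$. This completes the induction. The claim follows, since $S_q$ has finite volume away from $\partial^-_\theta$.

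Now apply Lemma \ref{lem:average} for fixed $(w_e)$, and integrate over $(w_e)$. The claim for $\alpha_i=\kappa_idx^{J_i}$ proves (1). Taking $\alpha_i=R_{\theta_i}\delta_{U_{p_i}}$, we see that \eqref{treeint} is the term of $T$ in \eqref{mean}. The scalar factors in $\sfi$ and $\sfp$ multiply to $e^{-A}$. Hence $m'_l=m_l$.
\end{proof}

\subsection{Unperturbed gradient trees}\label{ssec:directed}

In this subsection $\cE=(L_0,L_1,\dots)$ is a finite or infinite sequence. We call it \emph{positive} if $c_{ab,\rho}>0$ on $F_\rho$ for all $\rho$ and all $a<b$. In that case every nondegenerate zero with $a<b$ is a generator. We call $(p_1,\dots,p_l;q)$ \emph{increasing} if its $l+1$ objects are strictly increasing.

A \emph{gradient tree} is now a continuous map to $P$ from a rooted planar tree, each of whose vertices has at least two incoming edges. Inner edges have finite positive length. Each edge $e$ is a trajectory of $v_{\theta(e)}$, possibly constant, and the leaves and the root converge to zeros. A \emph{broken gradient tree} consists of gradient trees and nonconstant trajectories between zeros, joined root to leaf at common zeros.

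An increasing tuple with $l\ge2$ satisfying \eqref{degree} is \emph{regular} if every broken gradient tree from $p_1,\dots,p_l$ to $q$ is a single trivalent gradient tree, at which $\ev_{T,w}$ with all $\ve$'s zero is transverse to $\prod\widetilde U_{p_i}$. We call $\cE$ \emph{generic} if it is admissible and all such tuples are regular.

\begin{prop}\label{prop:generic}
For any sequence of line bundles $V_0,V_1,\dots$, the functions $h_a$ can be chosen so that $\cE$ is positive. Any positive sequence becomes generic after an arbitrarily $C^\infty$-small change of the $h_a$.
\end{prop}

For generic $\cE$ we define the directed category $\Mo^\to_\cE(P)$. Its space of morphisms from $L_a$ to $L_b$ is $\Mo_\cE(P)(L_a,L_b)$ if $a<b$, is spanned by a strict unit $P$ if $a=b$, and is zero if $a>b$. On increasing tuples, its products are given by \eqref{ml}, with $N$ the signed number of gradient trees. These are integers and involve no jumps.

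\begin{thm}\label{thm:directed}
If $\cE$ is generic, then $\Mo^\to_\cE(P)$ is an $A_\infty$-category. There is an $A_\infty$-functor $\Mo_\cE^\to(P)\to\DG_\cE(X)$ which sends $L_a$ to $V_a$ and is a quasi-isomorphism on the morphisms from $L_a$ to $L_b$ for all $a\le b$.
\end{thm}

\begin{cor}\label{cor:exceptional}
Let $V_0,\dots,V_r$ be any exceptional collection of line bundles on $X$, and let $\cE$ be a generic sequence over it. Then $\Mo^\to_\cE(P)$ is $A_\infty$-equivalent to $\DG_\cE(X)$. If the collection is full, then $\Tri(\Mo^\to_\cE(P))\simeq D^b(coh(X))$. \qed
\end{cor}

This applies, for example, to every smooth projective toric surface \cite{HP2}, including those with no full strongly exceptional collection of line bundles \cite{HP1}.

For general $X$ we localize a directed category, following an idea of Abouzaid and Seidel (see \cite[section 3]{GPS}). If $a<b$ and $V_a\simeq V_b$, then Theorem \ref{thm:directed} shows that the cohomology of the morphisms from $L_a$ to $L_b$ is $\C$, in degree zero. We call its nonzero elements \emph{continuation morphisms}.

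\begin{cor}\label{cor:localize}
Let $X$ be arbitrary, and let $\cE$ be a generic sequence in which every line bundle occurs infinitely often. Let $\cN$ be the triangulated subcategory generated by the cones of the continuation morphisms. Then
\[
 \Tri(\Mo^\to_\cE(P))/\cN\simeq D^b(coh(X)).
\]
\end{cor}

We prove these statements in turn, after a lemma on the position of gradient trees.

\begin{lem}\label{lem:face}
Every gradient tree, without its limit points, lies in $F^\circ$ for a single face $F$. The labels of all its edges are tangent to $F$.
\end{lem}

\begin{proof}
Fix $\rho$ and use \eqref{normal}. An edge with $k_\rho<0$ can meet $F_\rho$ only at its initial vertex. An edge with $k_\rho>0$ can meet it only at its terminal vertex. An edge with $k_\rho=0$ that meets $F_\rho$ lies in it. So if the tree meets $F_\rho$, some vertex lies in $F_\rho$. At this vertex the incoming edges have $k_\rho\ge0$, and the outgoing edge has $k_\rho\le0$. By additivity all these numbers vanish, and the adjacent edges lie in $F_\rho$. This propagates to the whole tree.
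\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $h=\sum_\tau\log(\ell_\tau+s)$ with $s>0$. By Lemma \ref{lem:metric}, $(\grad h)(\ell_\rho)/\ell_\rho=2/s+O(1)$ on $F_\rho$, which is positive for small $s$. Adding large multiples of $h$ to $h_1,h_2,\dots$ successively makes $\cE$ positive.

Now let $\cE$ be positive. Choose functions $e_j\in C^\infty(P,\R)$ with dense linear span and $\|e_j\|_{C^j}\le1$. We vary each $h_a$ by $\sum_j\lambda_{a,j}e_j$, where $(\lambda_{a,j})_j$ lies in a small open ball of the Banach space of summable sequences. The balls are chosen so that positivity persists. Their product is a Baire space. There are countably many conditions below, each involving finitely many objects, so it is enough to show that each holds on a residual set. Condition (A3) is automatic, since $c_{ab,\rho}$ has constant sign on $F_\rho$.

Fix a face $F$ of dimension $n'$. In Steps 1 and 2, all labels are tangent to $F$ and involve two distinct objects.

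\smallskip\noindent
\emph{Step 1: zeros and overlaps.}
Varying $h_b$ changes the value of $v_{(a,b,I)}$ at a point of $F^\circ$ by an arbitrary vector in $TF$. By the Sard--Smale theorem, the zeros in $F^\circ$ are generically nondegenerate along $F$. Since $c_{ab,\rho}\ne0$ on $F_\rho$, this gives (A1).

Let $\theta$ and $\theta'$ involve different unordered pairs of objects. One object of $\theta'$ does not occur in $\theta$, so we can vary $f_{\theta'}$ while fixing $f_\theta$. The following then hold generically.
\begin{itemize}
\item[(a)] If $n'\ge1$, then $v_\theta$ and $v_{\theta'}$ have no common zero in $F^\circ$.
\item[(b)] If $n'\ge2$, then $v_{\theta'}$ is not parallel to $v_\theta$ along any arc of a nonconstant trajectory of $v_\theta$ in $F^\circ$.
\end{itemize}
For (a), a common zero is a condition of codimension $2n'>n'$. For (b), take $x$ with $v_\theta(x)\neq0$, and consider the $n'$-jet at $t=0$ of the component of $v_{\theta'}(\varphi^\theta_t(x))$ normal to the trajectory. This jet can be varied arbitrarily, since the normal derivatives of a function along an embedded arc can be prescribed. Its vanishing thus has codimension $(n'+1)(n'-1)>n'$, and generically it occurs nowhere.

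\smallskip\noindent
\emph{Step 2: transversality in $F^\circ$.}
Fix an increasing tuple of zeros, of any degrees, and a shape of tree, not necessarily trivalent. The unknowns are the positions of the vertices in $F^\circ$ and the inner lengths. The equations say that the flow along each inner edge joins its ends, and that the vertices on the leaves and the root lie in $U_{p_i}$ and $S_q$. We show that the linearization, including the variation of the $h_a$, is onto at any solution for which (A1), (a) and (b) hold. There is nothing to show if $n'=0$.

An element of the cokernel gives covectors $\xi_e(t)\in T^*F$ along each edge $e$, invariant under the linearized flow. Variation of the vertices shows that, at each vertex, the outgoing covector is the sum of the incoming ones. We also have $\xi_e(v_{\theta(e)})=0$. On an inner edge this follows from variation of the length. On the other edges it holds because $\xi_e$ annihilates the tangent space of $U_{p_i}$ or $S_q$. If $n'=1$, this already shows that $\xi_e=0$ on nonconstant edges.

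Let $n'\ge2$, and let $e$ be nonconstant with label $(a,b,I)$. It is an embedded arc, being a gradient trajectory. Distinct edges involve distinct pairs of objects. So by (b), the closure of any other edge meets $e$ in a closed nowhere dense subset of $e$. Choose a point of $e$ outside these finitely many subsets. A variation $\dot h$ of $h_b$ supported near this point affects only the equation for $e$. Its pairing with the element of the cokernel is
\[
 \pm\int\xi_e(\grad\dot h)\,dt .
\]
This pairing must vanish, by continuity and the density of the span of the $e_j$. But $\xi_e$ is conormal to $e$. So we can choose $\dot h$ vanishing on $e$, with $d\dot h|_{TF}$ equal along $e$ to $\xi_e$ times a nonnegative bump function. It follows that $\xi_e=0$.

By (a), at most one edge at each vertex is constant. The relation at the vertex then shows that $\xi_e=0$ on constant edges too. So the linearization is onto. We apply the Sard--Smale theorem on the open subset of the universal solution space where it is onto. For generic parameters, all these trees are then transverse in $F^\circ$. The same argument for a single nonconstant trajectory gives (A2).

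\smallskip\noindent
\emph{Step 3: regularity.}
By positivity, all zeros occurring in an increasing tuple are generators. So, for a gradient tree in $F^\circ$, we have $S_q\subset F^\circ$, and each $\widetilde U_{p_i}$ is transverse to $F$. Transversality in $F^\circ$ is therefore equivalent to transversality to $\prod\widetilde U_{p_i}$. By Lemma \ref{lem:face} and Step 2, the gradient trees of a given shape with $j$ inner edges form a manifold of dimension $|q|-\sum|p_i|+j$. Since $j\le l-2$, such a tree can exist only if
\[
 |q|-\sum_i|p_i|+l-2\ge0 .
\]
By Lemma \ref{lem:MS}, this inequality also holds, with $l=1$, for nonconstant trajectories.

Consider a broken gradient tree with $s$ pieces for an increasing tuple satisfying \eqref{degree}. The left-hand sides of the inequalities for its pieces add up to $1-s$. Hence $s=1$. Then $j=l-2$, so the tree is trivalent.
\end{proof}

\begin{lem}\label{lem:stable}
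A regular tuple has finitely many gradient trees. If the numbers $\ve_{\theta(e)}$ are sufficiently small, then \eqref{mean} equals the signed number of these trees.
\end{lem}

\begin{proof}
Consider a sequence of trees with jumps for which the $\ve$'s tend to zero. Their edges are trajectories, and the gaps between the ends tend to zero. A subsequence converges to a broken gradient tree, after we collapse the edges whose lengths tend to zero. By regularity, the limit is unbroken, trivalent and transverse. Taking all $\ve$'s equal to zero, we see that the set of gradient trees is compact and discrete, hence finite. We also see that, for small $\ve$'s, every tree with jumps is close to one of them.

By Lemma \ref{lem:face}, the edges of a gradient tree avoid their inward facets, so $\ev_{T,w}$ is defined near it. This map takes values in $P^l$, and $U_{p_i}=\widetilde U_{p_i}\cap P$. So the nearby trees with jumps are the solutions of the local equations of the $\widetilde U_{p_i}$ composed with $\ev_{T,w}$. This system is $C^1$-close to the nondegenerate unperturbed one, uniformly in $w$. It therefore has exactly one nearby solution, with the same sign.
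\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:directed}]
Suppose first that $\cE$ is finite. There are then finitely many increasing tuples. By Lemma \ref{lem:stable}, we can choose the $\ve_\theta$ so that the products of $\Mo_\cE(P)$ and $\Mo^\to_\cE(P)$ agree on all of them. The $A_\infty$-relations follow from Theorem \ref{thm:main}. The required functor is the restriction of $\iota$ to increasing tuples, extended strictly unitally.

Let $\cE$ be infinite. Each $A_\infty$-relation involves finitely many objects, so it holds. Fix one choice of the $\ve_\theta$ for $\cE$. The functor $\iota$ has a quasi-inverse that is the identity on objects \cite[Chapter I]{Se}. So it suffices to find, on increasing tuples, a functor with values in $\Mo_\cE(P)$ whose linear parts are quasi-isomorphisms.

All morphism spaces involved are now finite dimensional. The functor equations are polynomial equations in countably many matrix entries. We express the condition on the linear parts polynomially as well, by adding an unknown for the inverse of each determinant on cohomology. Every finite subsystem has a solution, by the finite case composed with the quasi-inverse. So the equations lie in a maximal ideal of a polynomial ring in countably many variables. Its residue field has countable dimension over $\C$, and therefore equals $\C$. This gives a solution of the whole system.
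\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:localize}]
Put $\cT=\Tri(\Mo^\to_\cE(P))$. The induced exact functor $\Phi:\cT\to D^b(coh(X))$ kills $\cN$. Fix $b$, and choose $b=b_0<b_1<\cdots$ with $V_{b_j}\simeq V_b$, together with continuation morphisms $L_{b_j}\to L_{b_{j+1}}$. Consider the natural map
\[
 \mathcal H(Y):=\varinjlim_j\Hom_\cT(Y,L_{b_j})\to\Hom(\Phi Y,V_b).
\]
By Theorem \ref{thm:directed}, it is bijective when $Y$ is a shift of some $L_a$. By the five lemma, it is bijective for all $Y$. Thus $\mathcal H$ inverts every morphism $Y'\to Y$ with cone in $\cN$. The calculus of fractions now gives
\[
 \Hom_{\cT/\cN}(Y,L_b)=\varinjlim_j\Hom_{\cT/\cN}(Y,L_{b_j})
 =\varinjlim_{Y'\to Y}\mathcal H(Y')=\Hom(\Phi Y,V_b).
\]
Since the $L_b$ generate $\cT$, the functor induced on $\cT/\cN$ is fully faithful. It is essentially surjective because line bundles generate $D^b(coh(X))$.
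\end{proof}

\subsection{The whole category for $\C P^n$}\label{ssec:cpn}

Take the Fubini--Study metric, with $P=\{x^i\ge0,\ \sum x^i\le2\}$. The Lagrangians used in \cite{FK} are given by
\[
 V_a=\cO(a),\qquad f_a=-\frac a2\log\Bigl(2-\sum_ix^i\Bigr),\qquad a\in\Z .
\]
Here $v_{(a,b,I)}=\frac{b-a}2x-I$. For $a\ne b$ this field has at most one zero in $P$, and that zero is nondegenerate. So the collection of all the $L_a$ is admissible as it stands, and $m_1=0$. The generators are the points $2I/(b-a)$ lying in $P$ when $a<b$, and those lying in $B$ when $a>b$. Their degrees are $0$ and $n$ respectively.

\begin{cor}\label{cor:cpn}
With the products \eqref{ml}, the Lagrangians $L_a$, $a\in\Z$, form a minimal $A_\infty$-category which is $A_\infty$-equivalent to $\DG(\C P^n)$. \qed
\end{cor}

This is the equivalence of whole categories expected at the end of \cite[subsection 5.2]{FK}. For a generator $p$ with $a\le b$ we have $U_p=P$. So $\iota$ sends $p$ to the monomial section $e^{f_\theta(p)}s_\theta$, whose norm attains its maximum $1$ at $p$. On $n+1$ consecutive objects all morphisms have degree zero, and the higher components of $\iota$ vanish. Thus $\iota$ restricts to the linear equivalence of \cite{FK}.

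We close with two examples on $\C P^1$, where $P=[0,2]$. They show why unperturbed trees do not suffice in general.

First, consider the objects $L_4,L_2,L_6,L_0$ in this order. They all meet over $x=1$, which gives inputs of degrees $1,0,1$ and an output of degree $1$. Condition \eqref{degree} holds, but the constant trees form a family of dimension one. So transversality already fails for these affine Lagrangians.

Second, keep $f_0$ and $f_2$, and replace $f_1$ by $f_1-x/2$. Then
\[
 v_{(0,1,0)}=\tfrac12x(x-1),\qquad v_{(1,2,0)}=\tfrac12x(3-x),\qquad v_{(0,2,0)}=x .
\]
Each field has a single generator, at $p_1=1$, $p_2=0$ and $q=0$ respectively, and all three have degree zero. The corresponding product of sections is nonzero, and indeed $N(p_1,p_2;q)=1$. Yet no unbroken gradient tree exists, because the trajectory from $p_1$ reaches $0$ only in infinite time. This persists under small changes of the $h_a$. So positivity cannot be dropped from Proposition \ref{prop:generic}.

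\end{document}
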